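\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\hy}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\Mink}{\mathrm{Mink}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title[Anosov holonomy groups of conformally flat spacetimes]{Which Anosov groups are holonomy groups of globally hyperbolic spatially compact conformally flat spacetimes?}
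\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R.~Sma\"i proved that a torsion-free $P_1$-Anosov subgroup of $O_0(2,n)$ with negative limit set is the holonomy group of a spatially compact, globally hyperbolic, maximal (CGHM) conformally flat spacetime of dimension $n+1$. We determine all the torsion-free $P_1$-Anosov subgroups of $O_0(2,n)$ which are such holonomy groups, and we decide when the spacetime is unique. Negativity can be neither dropped nor kept as a necessary condition. Apart from the negative groups, the holonomy groups are exactly those whose limit set contains triples of both signs and which contain a quasiconvex subgroup $H$ of cohomological dimension $n-1$ with $H_{n-1}(H;\Q)\neq0$. Sma\"i's spacetime is the only one with its holonomy group if there is no such subgroup; otherwise there are infinitely many. The obstructions come from cutting a Cauchy hypersurface into anti-de Sitter pieces, and the new spacetimes come from a surgery at limit points. The surgery also realizes many non-discrete groups, and every non-elementary Anosov subgroup of $O_0(2,3)$ with triples of both signs in dimension~$3$.
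\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 2$. We write $\ip{\cdot}{\cdot}$ for the bilinear form of $\R^{2,n+1}$, which has two negative directions, and we view $O_0(2,n)$ as the stabilizer in $O_0(2,n+1)$ of a unit spacelike vector $e$. We ask which Anosov subgroups of $O_0(2,n)$ are holonomy groups of spatially compact globally hyperbolic conformally flat spacetimes, and in how many ways.

\subsection{Conformally flat spacetimes}

Spacetimes are connected, oriented and time-oriented. Let $Ein_{1,n}$ be the space of isotropic rays of $\R^{2,n+1}$, and $\mathtt{Ein}_{1,n}$ the space of isotropic lines. By Liouville's theorem, a conformally flat spacetime $M$ of dimension $n+1$ has a developing map $\widetilde M\to Ein_{1,n}$, equivariant under a morphism $\pi_1(M)\to O_0(2,n+1)$. The image of this morphism is the \emph{holonomy group} of $M$. It is defined up to conjugation. The kernel defines the \emph{holonomy cover} of $M$.

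We say that $M$ is \emph{CGHM} if it has a compact Cauchy hypersurface and is maximal. Maximality means that every \emph{Cauchy embedding} of $M$, that is, every conformal embedding into a conformally flat spacetime taking Cauchy hypersurfaces to Cauchy hypersurfaces, is onto.

\subsection{Anosov representations}

Anosov representations are due to F.~Labourie \cite{Lab} and to O.~Guichard and A.~Wienhard \cite{GW}. Their kernel is finite, and we work with their image. A $P_1$-Anosov subgroup $\G$ of $O_0(2,n+1)$ is Gromov hyperbolic, and its limit set $\Lambda\subset\mathtt{Ein}_{1,n}$ consists of pairwise non-orthogonal lines. The \emph{sign} of a triple of distinct points of $\Lambda$ is the sign of $\ip ab\ip bc\ip ca$, where $a,b,c$ are any representatives.

\begin{definition}
The group $\G$ is \emph{negative} if $\Lambda$ has a $\G$-invariant lift to $Ein_{1,n}$ in which any two distinct points have negative product. It is \emph{mixed} if $\Lambda$ contains triples of both signs.
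\end{definition}

Negative limit sets were studied by J.~Danciger, F.~Gu\'eritaud and F.~Kassel \cite{DGK}. They work in the projective group, so they do not ask the lift to be invariant. Invariance is what produces an invariant domain in $Ein_{1,n}$.

R.~Sma\"i \cite{Sma,Sma2} proved that every torsion-free negative $\G\subset O_0(2,n)$ is the holonomy group of a CGHM conformally flat spacetime $M_\G$ of dimension $n+1$. When $\Lambda$ is an $(n-1)$-sphere, $M_\G$ is one of the anti-de Sitter spacetimes of G.~Mess \cite{Mess} and of T.~Barbot and Q.~M\'erigot \cite{BM}. Barbot and Sma\"i have since announced results on a different converse question, whether the holonomy of a given CGHM spacetime is Anosov \cite{BStalk}. We know of no earlier result on the realization of non-negative Anosov groups, or on the uniqueness of $M_\G$ among conformally flat spacetimes. Both questions turn out to depend on one property of the abstract group. Below, $\cd$ denotes cohomological dimension.

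\begin{definition}
A hyperbolic group is \emph{$n$-flexible} if it contains a quasiconvex subgroup $H$ with $\cd H=n-1$ and $H_{n-1}(H;\Q)\neq0$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $\G$ be an infinite torsion-free $P_1$-Anosov subgroup of $O_0(2,n)$. Up to conformal diffeomorphism, the number of CGHM conformally flat spacetimes of dimension $n+1$ with holonomy group $\G$ is as follows.
\begin{center}
\begin{tabular}{l|c|c}
 & $\G$ is not $n$-flexible & $\G$ is $n$-flexible\\ \hline
$\G$ is negative & one & infinitely many\\
$\G$ is mixed & none & infinitely many\\
$\G$ is neither & none & none
\end{tabular}
\end{center}
\end{theorem}

Sma\"i's theorem says that the entries of the first row are non-zero, and we use it in the proof. The last row contains, for instance, the convex cocompact non-elementary subgroups of $O_0(2,1)$. Mixed flexible groups exist for every $n$ (Example \ref{example}).

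\begin{corollary}\label{cor}
Let $\G$ be as in Theorem \ref{main}. Here ``holonomy group'' refers to CGHM conformally flat spacetimes.
\begin{enumerate}
\item If $n=2$, then $\G$ is a holonomy group in dimension $3$ if and only if it is negative or mixed.
\item If $n=3$, then $\G$ is a holonomy group in dimension $4$ if and only if it is negative, or mixed and not free.
\item If $\cd\G\leq n-2$, then $\G$ is a holonomy group in dimension $n+1$ if and only if it is negative, and the spacetime is unique. The bound $n-2$ is optimal for both assertions.
\item In each dimension $\geq n+2$, the group $\G$ is a holonomy group if and only if it is negative.
\end{enumerate}
\end{corollary}

The construction reaches beyond Anosov subgroups of $O_0(2,n)$. The next two statements allow torsion.

\begin{theorem}\label{over}
Let $\G\subset O_0(2,n)$ be $P_1$-Anosov, mixed and $n$-flexible. Every finitely generated subgroup of $O_0(2,n+1)$ containing $\G$, discrete or not, is the holonomy group of infinitely many CGHM conformally flat spacetimes of dimension $n+1$.
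\end{theorem}

\begin{theorem}\label{three}
Let $\G$ be a non-elementary $P_1$-Anosov subgroup of $O_0(2,3)$. If $\G$ is negative or mixed, it is the holonomy group of infinitely many CGHM conformally flat spacetimes of dimension $3$. If all triples of $\Lambda$ are positive, it is the holonomy group of none.
\end{theorem}

Theorem \ref{three} leaves one case undecided: all triples are negative, but no negative lift is invariant. For $n\geq3$, we do not classify the Anosov holonomy groups in $O_0(2,n+1)$ which fix no spacelike vector.

\subsection{Cutting and gluing Cauchy hypersurfaces}

When the holonomy lies in $O_0(2,n)$, the preimage of $Ein_{1,n-1}$ cuts a Cauchy hypersurface into pieces. This imitates W.~Goldman's decomposition of projective structures with Fuchsian holonomy \cite{Gol}. The pieces are complete in anti-de Sitter space, so they are graphs, by an argument of Mess \cite{Mess}. We show that their groups are negative and quasiconvex, and all the obstructions in Theorem \ref{main} follow.

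In the other direction, we use a Lorentzian form of the conformal connected sum \cite{Kul}. Flexibility provides hypersurfaces which pass many times through the same limit point. Gluing them together, we reach any prescribed points, and we can then attach a handle for each generator of the group. The outcome is reminiscent of the theorem of D.~Gallo, M.~Kapovich and A.~Marden on projective structures \cite{GKM}, although we prescribe only the holonomy group and not the manifold.

\subsection{Organization of the paper}

Section \ref{prelim} reduces the problem to one about spacelike hypersurfaces. Section \ref{anosov} collects what we need on Anosov groups. The decomposition is carried out in Section \ref{tiles} and the surgery in Section \ref{surgery}. Section \ref{proofs} contains the proofs of the theorems and the examples.

\section{Preliminaries}\label{prelim}

\subsection{The Einstein universe}

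We identify $(x,t)\in\Sp^n\times\R/2\pi\Z$ with the ray through $(\cos t,\sin t,x)$. The conformal structure of $Ein_{1,n}$ is then $[ds^2-dt^2]$. If $d$ is the spherical distance,
\begin{equation}\label{product}
\ip{(x,t)}{(x',t')}=\cos d(x,x')-\cos(t-t').
\end{equation}
For rays, only the sign of a product matters. A subset of $Ein_{1,n}$ is \emph{negative} if any two distinct points of it have negative product. We put $\Mink(p)=\{q\in Ein_{1,n}:\ip qp<0\}$ and denote by $\pi:Ein_{1,n}\to\Sp^n$ the projection. It restricts to a local diffeomorphism on every spacelike hypersurface.

\medskip
\paragraph{\textit{Anti-de Sitter space.}} Let $z(x)=\ip xe$. The subspace $Ein_{1,n-1}$ is the preimage of the equator $\Sp^{n-1}=\{z=0\}$. The group $O_0(2,n)$ preserves each of its two sides, and on them it preserves the anti-de Sitter metric
\[g_{AdS}=(ds^2-dt^2)/z^2.\]
On each open hemisphere, $ds^2/z^2$ is the complete hyperbolic metric.

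\medskip
\paragraph{\textit{Cauchy spheres.}} A \emph{Cauchy sphere} is the graph of a smooth function $u:\Sp^n\to\R$ with $|du|<1$. By \eqref{product}, it is negative. Since $\Sp^n$ is simply connected, the Cauchy spheres are exactly the closed connected spacelike hypersurfaces of $Ein_{1,n}$. So $O(2,n+1)$ permutes them.

\begin{lemma}\label{extension}
\begin{enumerate}
\item Near each of its points, a spacelike hypersurface agrees with a Cauchy sphere.
\item Let $P_1,P_2$ be compact connected subsets of Cauchy spheres, with $\ip ab<0$ for all $a\in P_1$ and $b\in P_2$. Then $P_1$ and $P_2$ are disjoint and lie on a common Cauchy sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ be smooth and $c$-Lipschitz, with $c<1$, on an open set $O\subset\Sp^n$. Extend it to a $c$-Lipschitz function $\bar u$ on $\Sp^n$. Averaging $\bar u$ over small rotations gives smooth $c$-Lipschitz functions $v$ uniformly close to $\bar u$. Let $\chi$ be a cutoff function supported in $O$. The function $w=\chi\bar u+(1-\chi)v$ is smooth, and $|dw|\leq c+|d\chi|\,|\bar u-v|<1$ if $v$ is close enough to $\bar u$. So $u$ agrees, near any given compact subset of $O$, with a function defining a Cauchy sphere. Taking for $O$ a small ball proves (1).

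In (2), let $u_1,u_2$ define the two spheres. By \eqref{product}, for $x\in\pi(P_1)$ and $x'\in\pi(P_2)$, the number $u_1(x)-u_2(x')$ is at distance less than $d(x,x')\leq\pi$ from a multiple of $2\pi$. By connectedness this multiple is constant, and we may take it to be $0$. By compactness, $u_1$ and $u_2$ together define a $c$-Lipschitz function, with $c<1$, on the union of two disjoint neighborhoods of $\pi(P_1)$ and $\pi(P_2)$. The first paragraph applies.
\end{proof}

\subsection{Slices}

Let $\Delta$ be a subgroup of $O_0(2,n+1)$, regarded as an abstract discrete group.

\begin{definition}
A \emph{$\Delta$-slice} is an $n$-manifold $X$, possibly disconnected, with a free, proper and cocompact action of $\Delta$ and an equivariant spacelike immersion $D:X\to Ein_{1,n}$.
\end{definition}

The quotient $\Delta\backslash X$ is a closed oriented manifold. We use two known results. Every point of a globally hyperbolic spacetime lies on a smooth spacelike Cauchy hypersurface \cite{BS}. Every globally hyperbolic conformally flat spacetime of dimension at least $3$ has a Cauchy embedding into a maximal one, which is unique up to conformal diffeomorphism (\cite{Ros}; see also \cite[Corollary 1]{Sma3}).

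\begin{proposition}\label{slices}
Let $M$ be a CGHM conformally flat spacetime of dimension $n+1$ with holonomy group $\Delta$. The preimage of a spacelike Cauchy hypersurface in the holonomy cover is a connected $\Delta$-slice. Every connected $\Delta$-slice arises in this way, from a spacetime which is unique up to conformal diffeomorphism.
\end{proposition}

\begin{proof}
The first assertion is clear. Let $(X,D)$ be a connected slice and $S=\Delta\backslash X$. A partition of unity gives an equivariant map $Y:X\to\mathfrak o(2,n+1)$ such that the vector field $Y(y)$ is future timelike at $D(y)$. For small $\varepsilon$, the map $(y,s)\mapsto\exp(sY(y))D(y)$ is an equivariant local diffeomorphism on $X\times(-\varepsilon,\varepsilon)$, and the levels of $s$ are spacelike. Thus $S\times(-\varepsilon,\varepsilon)$ is a conformally flat spacetime with holonomy group $\Delta$. The levels of $s$ are compact, so they are Cauchy hypersurfaces. We take for $M$ the maximal extension.

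If $M'$ gives the same slice, then for small $\varepsilon$ the developing map identifies $S\times(-\varepsilon,\varepsilon)$ with a neighborhood of $S$ in $M'$. This is a Cauchy embedding, so $M'\cong M$.
\end{proof}

\section{Anosov representations}\label{anosov}

\subsection{Dynamics}

A sequence $(g_i)$ in $O(2,n+1)$ has \emph{poles} $(p_-,p_+)\in Ein_{1,n}^2$ if, for some $c_i\to+\infty$, the linear maps $g_i/c_i$ converge to $v\mapsto-\ip v{p_-}p_+$. In this case $g_i\to p_+$ uniformly on compact subsets of $\Mink(p_-)$. The pair $(-p_-,-p_+)$ is also a pair of poles. Taking adjoints shows that $(g_i^{-1})$ has poles $(p_+,p_-)$.

We use the following standard characterization \cite{GGKW}. A subgroup $\G$ is \emph{$P_1$-Anosov} if it is hyperbolic and there is a continuous equivariant map $\xi:\partial\G\to\mathtt{Ein}_{1,n}$ with two properties:
\begin{itemize}
\item distinct points have non-orthogonal images;
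\item if $\gamma_i\to\eta_+$ and $\gamma_i^{-1}\to\eta_-$, then a subsequence of $(\gamma_i)$ has poles lifting $(\xi(\eta_-),\xi(\eta_+))$.
\end{itemize}
The limit set is $\Lambda=\xi(\partial\G)$, and $\hat\Lambda$ denotes its full preimage in $Ein_{1,n}$. If $\G\subset O_0(2,n)$, then $\hat\Lambda\subset Ein_{1,n-1}$.

For a subgroup $H\subset\G$, let $\Lambda_H\subset\Lambda$ be the projection of the set of poles of sequences in $H$. It has at least two points if $H$ is infinite. A quasiconvex subgroup $H$ is again $P_1$-Anosov, and $\Lambda_H=\Lambda$ only if $H$ has finite index. The intersection of two quasiconvex subgroups is quasiconvex \cite[III.$\Gamma$.4.13]{BH}.

If $\G$ is non-elementary, the pairs of fixed points of its elements of infinite order are dense in $\Lambda\times\Lambda$. Taking high powers of such elements shows that every pair of points of $\Lambda$ lifts to the poles of some sequence in $\G$.

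\subsection{Signs}

\begin{lemma}\label{lifts}
Let $A\subset\Lambda$ be a closed set with at least two points, all of whose triples have sign $\epsilon$. Then $A$ has exactly two lifts $L$ and $-L$ to $Ein_{1,n}$ in which all products of distinct points have sign $\epsilon$. These lifts are compact.
\end{lemma}

\begin{proof}
Choose a lift $a$ of one point. Each other point has exactly one lift whose product with $a$ has sign $\epsilon$. The hypothesis on triples gives the sign of the remaining products. If $b$ is a limit of points of $L$ and $c\in L\setminus\{\pm b\}$, then $\ip bc$ is non-zero, hence of sign $\epsilon$. So $b\in L$.
\end{proof}

For a compact negative set $L$, let $\Omega(L)=\bigcap_{a\in L}\Mink(a)$.

\begin{lemma}\label{oneended}
Let $\G$ be mixed and let $H$ be a one-ended quasiconvex subgroup. Then a subgroup of index at most $2$ in $H$ preserves a negative lift $L$ of $\Lambda_H$, and $\Omega(L)$ meets $\hat\Lambda$.
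\end{lemma}

\begin{proof}
The set $\Lambda_H$ is connected. By \cite[Proposition 1.10]{DGK}, all triples of a closed connected set of pairwise non-orthogonal isotropic lines have the same sign $\epsilon$. In particular $\Lambda_H\neq\Lambda$. Let $L$ be a lift given by Lemma \ref{lifts}. It is connected, and preserved by a subgroup of index at most $2$. Take $p\in\hat\Lambda$ not lying over $\Lambda_H$. After replacing $p$ by $-p$ if needed, $L\subset\Mink(p)$.

It remains to exclude $\epsilon>0$. In that case, represent the points of $L$ by vectors $a$ with $\ip ap=-1$. For $a\neq b$, the vector $a-b$ is timelike and lies in $p^\perp$. Fix a timelike $w\in p^\perp$. As $p^\perp$ contains no negative definite plane, $\ip{a-b}w\neq0$. So $a\mapsto\ip aw$ embeds $L$ in $\R$, and $\partial H$ is an arc. Its two endpoints form an $H$-invariant pair, which is impossible for a one-ended hyperbolic group.
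\end{proof}

\subsection{The spacetime of a negative group}

We quote Sma\"i's theorem together with her description of the domain.

\begin{theorem}[{\cite[Theorem 5.1 and Sections 5.1--5.3]{Sma}}]\label{smai}
Let $H\subset O_0(2,n)$ be infinite, torsion-free, $P_1$-Anosov and negative, with invariant negative lift $L$. Then $\Omega(L)$ is the injective image of a causally convex open subset of $\Sp^n\times\R$, namely the set of points causally related to no point of an acausal lift of $L$. It is connected, unless $\pi(L)=\Sp^{n-1}$. In that case it misses $Ein_{1,n-1}$ and has two components, exchanged by the reflection in $e^\perp$. The group $H$ acts freely and properly on $\Omega(L)$, and the quotient $M_H$ of a component is CGHM.
\end{theorem}

Replacing $L$ by $-L$ does not change $M_H$ up to conformal diffeomorphism.

\section{Decomposition into anti-de Sitter pieces}\label{tiles}

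In this section $\G\subset O_0(2,n)$ is an infinite $P_1$-Anosov subgroup, possibly with torsion, and $(X,D)$ is a connected $\G$-slice.

\subsection{Tiles}

The map $\phi=\pi\circ D:X\to\Sp^n$ is a local diffeomorphism. So $Z=\phi^{-1}(\Sp^{n-1})$ is a closed $\G$-invariant hypersurface, possibly empty. We call its components \emph{walls}, and we call the closures of the components of $X\setminus Z$ \emph{tiles}.

A tile is a manifold with boundary, and $\phi$ maps it into a closed hemisphere. Each wall bounds two \emph{adjacent} tiles, one over each hemisphere. Any two tiles are joined by a chain of adjacent ones. The stabilizer of a wall or of a tile acts cocompactly on it. We write $\G_T$ for the stabilizer of a tile $T$, and $\Lambda_T$ for $\Lambda_{\G_T}$.

\begin{lemma}\label{graph}
Let $T$ be a tile over the open hemisphere $\mathcal H$. There are a compact set $K_T\subset\Sp^{n-1}$ and a $1$-Lipschitz function $u_T:\overline{\mathcal H}\to\R$ such that $D$ maps $T$ diffeomorphically onto the graph of $u_T$ over $\overline{\mathcal H}\setminus K_T$. In particular $T$ is contractible. Moreover,
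\begin{equation}\label{strict}
\ip ab<0\qquad\text{for all }a\in D(T),\ b\in\overline{D(T)}\setminus\{a\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a $\G$-invariant metric $g_0$ in the conformal class induced by $D$. There is a unique lift $F:X\to\R^{2,n+1}$ of $D$ which induces $g_0$, and it is equivariant. The function $s=\ip Fe$ is invariant, hence bounded and Lipschitz. On $X\setminus Z$ we have $D^*g_{AdS}=g_0/s^2$. A path of finite length for this metric has finite $g_0$-length, and $\log|s|$ is bounded along it. So $D^*g_{AdS}$ is complete on the interior of $T$.

The larger metric $\phi^*(ds^2/z^2)$ is therefore complete too. Thus $\phi$ is a covering from the interior of $T$ onto $\mathcal H$, and so a diffeomorphism. A local homeomorphism $T\to\overline{\mathcal H}$ which is injective on the interior is injective. This defines $K_T$ and a smooth function $u_T$ on $\overline{\mathcal H}\setminus K_T$ with $|du_T|<1$. Since $\mathcal H$ is convex, $u_T$ has a $1$-Lipschitz extension to $\overline{\mathcal H}$.

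Let $x\in\overline{\mathcal H}\setminus K_T$ and $x'\in\overline{\mathcal H}\setminus\{x\}$, and join them by a minimizing geodesic in $\overline{\mathcal H}$. Near $x$, the slope of $u_T$ along it is less than $1$. Hence $|u_T(x)-u_T(x')|<d(x,x')$, and \eqref{strict} follows from \eqref{product}.
\end{proof}

Let $L_T=\overline{D(T)}\setminus D(T)$ be the graph of $u_T$ over $K_T$. Clearly $L_{\gamma T}=\gamma L_T$ for $\gamma\in\G$.

\begin{lemma}\label{limit}
The group $\G_T$ is infinite, and $L_T$ is a negative lift of $\Lambda_T$. If $T$ and $T'$ are adjacent along a wall $C$, then $L_T\cap L_{T'}$ contains the non-empty set $\overline{D(C)}\setminus D(C)$.
\end{lemma}

\begin{proof}
If $K_T$ were empty, $T$ would be bounded by a single compact wall, and the same would hold for the adjacent tile. Then $X$ would be compact, although $\G$ is infinite. So $K_T\neq\emptyset$, the tile $T$ is not compact, and $\G_T$ is infinite. For a wall $C\subset T$, the set $\phi(C)$ is a component of $\Sp^{n-1}\setminus K_T$. Its frontier is non-empty and lies in $K_T$. This gives the last assertion.

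Let $(\gamma_i)$ be a sequence in $\G_T$ with poles $(p_-,p_+)$. The lightlike cone $p_-^\perp$ contains no spacelike hypersurface, so some $a\in D(T)$ is not orthogonal to $p_-$. Then $\gamma_ia\to\pm p_+$. By properness, this limit lies in $L_T$. So each point of $\Lambda_T$ has a lift in $L_T$. By \eqref{strict} it has only one, and
\begin{equation}\label{nonorth}
\text{no point of $D(T)$ is orthogonal to a point of $\Lambda_T$.}
\end{equation}

Conversely, let $b\in L_T$. By cocompactness, $b=\lim\gamma_ia_i$, where $a_i\to a\in D(T)$ and $(\gamma_i)$ is a sequence in $\G_T$ with poles $(p_-,p_+)$. By \eqref{nonorth}, $b=\pm p_+$. Hence $L_T$ is a lift of $\Lambda_T$. Products of distinct points of $L_T$ are non-positive by \eqref{strict}, and they are non-zero because $\G$ is Anosov.
\end{proof}

The next proof verifies the dynamical criterion for quasiconvexity of B.~Bowditch \cite{Bow}.

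\begin{lemma}\label{qc}
The subgroup $\G_T$ is quasiconvex in $\G$.
\end{lemma}

\begin{proof}
Fix a metric on $\mathtt{Ein}_{1,n}$ and $\varepsilon>0$. We claim that only finitely many cosets $\gamma\G_T$ satisfy $\diam(\gamma\Lambda_T)\geq\varepsilon$.

Suppose that $\gamma_i$ represent infinitely many of them. By Lemma \ref{graph}, the tile $\gamma_iT$ contains a point $y_i$ with $\phi(y_i)=\pm e$. Change $\gamma_i$ within its coset and extract a subsequence, so that $D(\gamma_i^{-1}y_i)\to a\in D(T)$ and $(\gamma_i)$ has poles $(p_-,p_+)$. If $p_-$ did not lie over $\Lambda_T$, it would be orthogonal to no point of this compact set, and $\gamma_i\Lambda_T$ would shrink to a point. So $p_-$ lies over $\Lambda_T$. By \eqref{nonorth}, $D(y_i)\to\pm p_+\in Ein_{1,n-1}$. This contradicts $\phi(y_i)=\pm e$, and proves the claim.

Let $Y$ be the union of the geodesics of a Cayley graph of $\G$ with both ends in $\xi^{-1}(\Lambda_T)$. It is non-empty, quasiconvex and $\G_T$-invariant. By compactness, there is $\varepsilon>0$ such that the two ends of any geodesic through the identity have $\xi$-images at distance at least $\varepsilon$. Thus $\diam(v^{-1}\Lambda_T)\geq\varepsilon$ for every vertex $v\in Y$. By the claim, these vertices form finitely many $\G_T$-orbits. So $\G_T$ is at finite Hausdorff distance from $Y$.
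\end{proof}

\subsection{Obstructions}

\begin{proposition}\label{signs}
The group $\G$ is negative or mixed.
\end{proposition}

\begin{proof}
Suppose that $\Lambda$ has no positive triple, and let $\pm L$ be its negative lifts. Each $L_T$ is negative, so it lies in $L$ or in $-L$. By Lemma \ref{limit}, adjacent tiles make the same choice. So we may assume $L_T\subset L$ for all $T$. For $\gamma\in\G$, the set $\gamma L$ equals $\pm L$ and contains $L_{\gamma T}$. Hence $\gamma L=L$, and $\G$ is negative.

Suppose that $\Lambda$ has no negative triple. Then each $L_T$, and so each $K_T$, has exactly two points. Every component of $\Sp^{n-1}\setminus K_T$ has both points in its frontier. By Lemma \ref{limit}, adjacent tiles have the same set $L_T$. So $L_T$ is $\G$-invariant. Then $\G$ is elementary, $\Lambda=\Lambda_T$, and again $\G$ is negative.
\end{proof}

\begin{proposition}\label{rigid}
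If $\G$ is not $n$-flexible, then $\G$ is torsion-free and negative, and the spacetime associated with $X$ is $M_\G$.
\end{proposition}

\begin{proof}
Assume first that $Z\neq\emptyset$. Let $T$ and $T'$ be adjacent along a wall $C$, and put $H=\G_T\cap\G_{T'}$. This group is quasiconvex by Lemma \ref{qc}. It contains the stabilizer $\G_C$ of $C$, because $\G$ preserves the two sides of $Ein_{1,n-1}$.

The manifold $N=H\backslash T$ is oriented and aspherical, and $B=\G_C\backslash C$ is a compact component of its boundary. Since $\partial N\neq\emptyset$, we have $\cd H\leq n-1$. As $\G$ is not $n$-flexible, $H_{n-1}(N;\Q)=0$. It follows that $N$ is compact and $\partial N=B$. Indeed, otherwise a proper path from $B$ to another boundary component, or to infinity, would have intersection number $\pm1$ with the class of $B$.

The covering $N\to\G_T\backslash T$ is injective on $B=\partial N$, so it has degree one. Thus $\G_T=H$ and $\partial T=H\cdot C$. The same holds for $T'$. Hence $X=T\cup T'$ and $\G=H$. The group $\G$ acts freely on the contractible manifold $T$, so it is torsion-free. It preserves $L=L_T$, so it is negative. The negative lifts $L_T$ and $L_{T'}$ of $\Lambda$ meet, so they coincide.

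After adding a multiple of $2\pi$ to $u_{T'}$, the functions $u_T$ and $u_{T'}$ agree on the equator and define a $1$-Lipschitz function $u$ on $\Sp^n$. The map $D$ embeds $X$ as the graph of $u$ outside $K_T$. As in the proof of \eqref{strict}, this graph is acausal in $\Sp^n\times\R$ and contained in $\Omega(L)$.

An inextensible causal curve of $\Omega(L)$ extends to an inextensible causal curve of $\Sp^n\times\R$, which meets the graph of $u$. It cannot do so over $K_T$, by the description of $\Omega(L)$ in Theorem \ref{smai}. So it meets $D(X)$, exactly once. By causal convexity, the intersection point belongs to the original curve. Therefore $D(X)$ projects to a Cauchy hypersurface of $M_\G$, and Proposition \ref{slices} concludes.

If $Z=\emptyset$, then $X$ is a single tile $T$, with $\G_T=\G$ and $K_T=\Sp^{n-1}$. Extend $u_T$ to $\Sp^n$ by reflection. The same argument shows that $D(X)$ is a Cauchy hypersurface of a component of $\Omega(L_T)$.
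\end{proof}

\section{Surgery on slices}\label{surgery}

\subsection{Attaching necks}

\begin{lemma}\label{neck}
Let $(X,D)$ be a $\Delta$-slice and let $y_-,y_+\in X$ lie in distinct orbits. Let $(g_i)$ be a sequence in $\Delta$ with poles $(D(y_-),D(y_+))$. There are arbitrarily small open discs $W_\pm$ around $y_\pm$ with the following property. For all large $i$, the restriction of $D$ to $X\setminus\Delta(W_-\cup W_+)$ extends to a $\Delta$-slice, obtained by attaching the $\Delta$-orbit of a compact connected \emph{neck} with boundary $g_i\partial W_-\sqcup\partial W_+$. How large $i$ must be depends only on the sequence and on $D$ near the two discs.
\end{lemma}

\begin{proof}
Put $p_\pm=D(y_\pm)$. By Lemma \ref{extension}(1), $D$ embeds a neighborhood of $y_\pm$ in a Cauchy sphere $\Sigma_\pm$. In these neighborhoods, choose discs $W_\pm$ lying over round balls of $\Sp^n$, so small that all their translates have disjoint closures.

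The closed discs $P_\pm=\Sigma_\pm\setminus D(W_\pm)$ lie in $\Mink(p_\pm)$, because Cauchy spheres are negative. Hence $g_iP_-$ converges to $p_+$. For large $i$, all products between $g_iP_-$ and $P_+$ are therefore negative. By Lemma \ref{extension}(2), these two discs are disjoint and lie on a Cauchy sphere $\Sigma$. Let $A$ be the complement of their interiors in $\Sigma$. It is connected since $n\geq2$.

Glue $\Delta\times A$ to $X\setminus\Delta(W_-\cup W_+)$. The boundary of $\{\gamma\}\times A$ is identified with $\gamma g_i\partial W_-\sqcup\gamma\partial W_+$ by means of $D$, and we set $D(\gamma,a)=\gamma a$. Near each of these two spheres, the glued manifold is mapped homeomorphically onto an open subset of $\gamma\Sigma$. This gives it a smooth structure for which $D$ is a spacelike immersion.
\end{proof}

\subsection{Prescribing the holonomy group}

Let $\G\subset O_0(2,n+1)$ be a non-elementary $P_1$-Anosov subgroup, and let $\Delta$ be a subgroup containing $\G$.

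\begin{definition}
A tuple $(q_1,\dots,q_k)$ of points of $Ein_{1,n}$ is \emph{$\Delta$-realizable} if there are a $\Delta$-slice with connected quotient and points $y_1,\dots,y_k$ in it such that $D(y_j)=q_j$, and the $y_j$ lie in one component and in distinct orbits. A point $p_0\in\hat\Lambda$ is a \emph{seed} of $\G$ if the constant tuples $(p_0,\dots,p_0)$ of all lengths are $\G$-realizable.
\end{definition}

A slice $X$ for a subgroup $H\subset\Delta$ induces the $\Delta$-slice $\Delta\times_HX$. So $H$-realizable tuples are $\Delta$-realizable. Replacing $D$ by $-D$ shows that the opposite of a seed is a seed.

\begin{lemma}\label{move}
Suppose that $\G$ has a seed $p_0$. Let $p\in\hat\Lambda$ and $r\in\Mink(p)$. If $(p,q_1,\dots,q_k)$ is $\Delta$-realizable, then so is $(r,q_1,\dots,q_k)$.
\end{lemma}

\begin{proof}
Let $y,y_1,\dots,y_k\in X$ realize the first tuple. Choose a sequence $(\gamma_i)$ in $\G$ with poles $(p_-,p)$, where $p_-=\pm p_0$. Let $w,w'$ realize $(p_-,p_-)$ in another $\Delta$-slice $X'$.

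Since $r\in\Mink(p)$, we have $\gamma_i^{-1}r\to p_-$. Write $\gamma_i^{-1}r=\exp(Y_i)p_-$, with $Y_i\to0$ in $\mathfrak o(2,n+1)$. Let $\chi$ be a cutoff function supported in a small disc around $w'$, with $\chi(w')=1$. On this disc replace $D$ by $\exp(\chi Y_i)D$, and extend the change equivariantly. For large $i$ we still have a slice. It is unchanged near $w$, and now $D(\gamma_iw')=r$.

Apply Lemma \ref{neck} to $X\sqcup X'$, with $y_-=w$ and $y_+=y$. The neck joins the component of $y$ to the component of $\gamma_iw$, which contains $\gamma_iw'$. The points $\gamma_iw',y_1,\dots,y_k$ realize the second tuple.
\end{proof}

\begin{proposition}\label{flex}
Suppose that $\G$ has a seed. Assume either that $\G$ is mixed and $\Delta$ is finitely generated, or that $\G$ is negative and $\Delta=\G$. Then there are connected $\Delta$-slices whose quotients have arbitrarily large first Betti number.
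\end{proposition}

\begin{proof}
Let $p_0$ be a seed. Let $\mathcal R$ be the set of endpoints of chains $p_0,p_1,\dots,p_l$ in $Ein_{1,n}$ with $p_0,\dots,p_{l-1}\in\hat\Lambda$ and $\ip{p_j}{p_{j+1}}<0$. Every tuple of points of $\mathcal R$ is $\Delta$-realizable: start from a constant tuple, and move its entries one at a time by Lemma \ref{move}.

If $\G$ is negative, then $\mathcal R$ contains the invariant negative lift $L$ which contains $p_0$.

If $\G$ is mixed, then $\mathcal R=Ein_{1,n}$. Indeed, a positive triple has lifts $a,b,c$ such that consecutive terms of the cycle
\[a,\ b,\ c,\ -a,\ -b,\ -c,\ a\]
have negative products. The Gram determinant of $a,b,c$ is positive, so their span has two negative directions and its orthogonal is positive definite. Hence every point of $Ein_{1,n}$, including $p_0$, has negative product with one of these six points.

Now let $s_0=1,s_1,\dots,s_m$ generate $\Delta$, with repetitions allowed. Let $(g_i)$ be a sequence in $\G$ with poles $(p_-,p_+)$. In the negative case we take $p_-\in L$; then $p_+\in L$, since $p_+=\lim g_ia$ for any $a\in L\setminus\{p_-\}$. In both cases the tuple
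\[(p_-,s_0p_+,\ p_-,s_1p_+,\ \dots,\ p_-,s_mp_+)\]
consists of points of $\mathcal R$. Realize it in a component $X_0$ of a slice. The sequence $(s_jg_i)_i$ has poles $(p_-,s_jp_+)$. So we can apply Lemma \ref{neck} to each of the $m+1$ pairs of points, with the same large $i$.

The $j$-th neck joins $X_0$ to $s_jg_iX_0$. Thus the stabilizer of the component coming from $X_0$ contains all the elements $s_jg_i$, and these generate $\Delta$. The quotient is connected, so the new slice is connected. Its quotient remains connected when cut along one boundary sphere of each neck. Hence its first Betti number is at least $m+1$.
\end{proof}

\subsection{Existence of seeds}

\begin{lemma}\label{covers}
Let $H\subset O_0(2,n)$ be $P_1$-Anosov and negative, with invariant negative lift $L$. Assume $\cd H=n-1$ and $H_{n-1}(H;\Q)\neq0$. Let $S$ be a spacelike Cauchy hypersurface of $M_H$, with preimage $X\subset\Omega(L)$. Then $\Omega(L)$ is connected and $X$ has exactly two tiles. For each $k$, there is a connected $H$-slice which is an equivariant $k$-fold cover of $X$.

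In particular, if $H$ lies in a non-elementary $P_1$-Anosov group $\G$, every point of $\hat\Lambda\cap\Omega(L)$ is a seed of $\G$.
\end{lemma}

\begin{proof}
If $X$ missed $Ein_{1,n-1}$, it would be contractible by Lemma \ref{graph}, and we would have $\cd H=n$. So $X$ meets $Ein_{1,n-1}$, and $\Omega(L)$ is connected. Since $X$ is acausal in a causally convex set, $\pi$ is injective on it. By Lemma \ref{graph}, $X$ has exactly one tile $T^\pm$ over each hemisphere.

Thus $S=N^+\cup N^-$, where $N^\pm=H\backslash T^\pm$ are compact oriented aspherical manifolds with fundamental group $H$ and common boundary. Excision and Poincar\'e duality give
\[H^1(S,N^-;\Q)\cong H^1(N^+,\partial N^+;\Q)\cong H_{n-1}(H;\Q)\neq0.\]
This space injects into $H^1(S;\Q)$, because $N^-$ is connected. So there is an epimorphism $\pi_1(S)\to\Z$ which vanishes on $\pi_1(N^-)$. Let $S_k\to S$ be the associated cyclic cover of degree $k$. The piece $N^-$ lifts to $S_k$, so $\pi_1(S_k)$ still maps onto $H$. Hence $X_k=X\times_SS_k$ is connected.

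Finally, we can choose $X$ through any given point $p\in\Omega(L)$. The $k$ preimages of $p$ in $X_k$ lie in distinct $H$-orbits, and they realize $(p,\dots,p)$.
\end{proof}

\begin{lemma}\label{seed3}
Let $n=2$. Every $P_1$-Anosov subgroup $\G\subset O_0(2,3)$ whose limit set contains a negative triple has a seed.
\end{lemma}

\begin{proof}
By density of pairs of fixed points, there are $g\in\G$ of infinite order and a negative set $\{p_-,p_+,p_0\}\subset\hat\Lambda$ such that $p_-$ and $p_+$ lift the repelling and attracting points of $g$. The element $g^2$ fixes the ray $p_+\in\Mink(p_-)$. So a subsequence of $(g^{2i})$ has poles $(p_-,p_+)$.

The three points span a subspace of signature $(1,2)$, which lies in a hyperplane of signature $(1,3)$. They belong to the same nappe of the isotropic cone of this hyperplane, and this nappe defines a Cauchy sphere $\Sigma$. Apply Lemma \ref{neck} to the slice $\G\times\Sigma$ at $p_-$ and $p_+$. We obtain a slice whose quotient is a torus. One of its components contains $p_0$ and has infinite cyclic stabilizer $H=\langle g^{2i}\rangle$. For each $k$, the fundamental group $\Z^2$ of the torus has a subgroup of index $k$ which still maps onto $H$. The corresponding cover realizes the constant tuple $(p_0,\dots,p_0)$ of length $k$.
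\end{proof}

\section{Conformally flat spacetimes and Anosov representations}\label{proofs}

By Proposition \ref{slices}, we may work with connected slices. Slices whose quotients have different first Betti numbers give non-homeomorphic spacetimes.

\subsection{The classification}

By the theorems of Grushko and Stallings, a torsion-free hyperbolic group is the free product of a free group and finitely many one-ended groups. The factors are retracts, so they are quasiconvex.

\begin{proof}[Proof of Theorem \ref{over}]
By Proposition \ref{flex}, it is enough to find a seed of $\G$. For $n=2$, this is Lemma \ref{seed3}.

Let $n\geq3$, and let $H$ be a subgroup as in the definition of flexibility. Its homology in degree $n-1\geq2$ is the direct sum of the homologies of its one-ended free factors. So we may assume that $H$ is one-ended. Passing to a subgroup of index $2$ preserves the cohomological dimension and, by transfer, the non-vanishing of $H_{n-1}(H;\Q)$. By Lemma \ref{oneended}, we may thus assume that $H$ preserves a negative lift $L$ of $\Lambda_H$ such that $\Omega(L)$ meets $\hat\Lambda$. Lemma \ref{covers} provides a seed.
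\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last row is Proposition \ref{signs}. The first column follows from Proposition \ref{rigid} and Theorem \ref{smai}. The mixed flexible case is contained in Theorem \ref{over}.

It remains to treat a negative flexible group $\G$. Let $L$ be an invariant negative lift of $\Lambda$, let $H$ be as in the definition of flexibility, and let $L_H\subset L$ lie over $\Lambda_H$. If $H$ has infinite index, then $\G$ is non-elementary and $L\setminus L_H$ is a non-empty subset of $\Omega(L_H)$. Lemma \ref{covers} and Proposition \ref{flex} apply.

Suppose that $H$ has finite index. Let $S$ be a spacelike Cauchy hypersurface of $M_\G$, and $X\subset\Omega(L)$ its preimage. Lemma \ref{covers} applies to $H\backslash X$. So $X$ has two tiles, each contractible and $\G$-invariant. Either of them gives a splitting $\pi_1(S)=R\rtimes\G$, where $R=\pi_1(X)$.

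For each $k$, Lemma \ref{covers} gives a subgroup of finite index in $\pi_1(S)$ which meets $R$ in a subgroup of index $k$. Let $Q$ be its normal core. The subgroup $(R\cap Q)\rtimes\G$ has finite index $k'\geq k$ in $\pi_1(S)$ and maps onto $\G$. It defines a connected $\G$-slice which covers $X$ with degree $k'$.

This degree is a conformal invariant of the associated spacetime. Indeed, $X$ is negative, so it meets each lightlike geodesic of $Ein_{1,n}$ at most once. Hence $k'$ is the largest number of inextensible lightlike geodesics of the holonomy cover which develop into the same one. As $k$ is arbitrary, we obtain infinitely many spacetimes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
An infinite cyclic subgroup makes $\G$ $2$-flexible, which gives (1). A group with $\cd\G\leq n-2$ is not $n$-flexible. Together with Example \ref{example}, this gives (3).

For (2) and (4), let $\G$ be mixed and let $H$ be a one-ended free factor. By Lemma \ref{oneended}, after passing to a subgroup of index at most $2$, the group $H$ is negative and $\Omega(L)$ meets $Ein_{1,n-1}$. Take a Cauchy hypersurface of $M_H$ through such a point. Its preimage has one tile over each hemisphere. So $H$ is the fundamental group of a compact oriented aspherical $n$-manifold $N$ with non-empty boundary, whose interior is covered by $\R^n$.

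In particular $\cd\G\leq n-1$, and $\G$ is not $m$-flexible for any $m>n$. Theorem \ref{main}, applied in $O_0(2,m)$, gives (4).

Let $n=3$. Free groups are not $3$-flexible. If $\G$ is not free, a factor $H$ as above exists. The manifold $N$ is irreducible, and its boundary is incompressible because $H$ is one-ended. Let $B$ be a boundary component. If $\pi_1(B)=H$, then $H_2(H;\Q)\neq0$. Otherwise we use the theorem of Long and Niblo \cite{LN}: the group of an incompressible boundary component of an orientable Haken manifold is separable. It gives a proper subgroup $H'\subset H$ of finite index containing $\pi_1(B)$. The corresponding cover of $N$ has disconnected boundary, so $H_2(H';\Q)\neq0$. In both cases $\G$ is $3$-flexible, which gives (2).
\end{proof}

\subsection{Dimension three}

\begin{proof}[Proof of Theorem \ref{three}]
The first assertion follows from Lemma \ref{seed3} and Proposition \ref{flex}.

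Suppose that all triples are positive and that $X$ is a connected $\G$-slice. After passing to a subgroup of finite index, $\G$ is torsion-free and preserves a lift $L$ of $\Lambda$ with positive products (Lemma \ref{lifts}). The group $\G$ is non-elementary, so the closed oriented surface $S=\G\backslash X$ has $\chi(S)<0$. We construct a direction field on $S$ with finitely many singularities, all of index $1$. This contradicts the Poincar\'e--Hopf theorem.

\medskip
\paragraph{\textit{An invariant timelike curve.}} Let $\widetilde\G$ be the group of all lifts of elements of $\G$ to $\Sp^2\times\R$, and let $\widetilde L$ be the preimage of $L$. By \eqref{product}, any two points of $\widetilde L$ are joined by a timelike curve. So $\widetilde L$ is a closed, totally ordered set.

Let $a<b$ be consecutive points of $\widetilde L$. Their stabilizer in $\widetilde\G$ embeds in $\G$ and fixes two limit points, so it is trivial or infinite cyclic. In the second case, let $g$ be the generator with attracting point $b$. The diamond $I^+(a)\cap I^-(b)$ is conformally the product of $\hy^2$ with a time axis. On it, $g$ acts by an isometry $h$ of $\hy^2$ and by a time translation of length $\lambda$. Here $e^\lambda$ is the eigenvalue of $g$ on $b$, and the spectral radius of $g$ on $\{a,b\}^\perp$ is $e^\ell$, where $\ell$ is the translation length of $h$. Since $b$ is attracting, $\lambda>\ell$. So some point $y$ of the diamond has $gy\in I^+(y)$. The translates of a timelike segment from $y$ to $gy$ form a $g$-invariant timelike curve from $a$ to $b$.

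We can therefore fill all the gaps of $\widetilde L$ equivariantly. We obtain a $\widetilde\G$-invariant curve $C=\{(c(t),t):t\in\R\}$ with $d(c(t),c(t'))<|t-t'|$ for $t\neq t'$.

\medskip
\paragraph{\textit{The direction field.}} For each $y=(x,s)$ there is a unique $t$ with $t+d(x,c(t))=s$, and it depends continuously on $y$. The point $(c(t),t)$ is the only point of $C$ whose future has $y$ on its boundary. Put $\sigma(x,t)=(-x,t+\pi)$. If $y\notin C\cup\sigma C$, there is a unique lightlike segment from $(c(t),t)$ to $y$. Its future direction at $y$ defines a continuous invariant field of lightlike directions outside $C\cup\sigma C$.

Pull this field back by $D$ and project it to $TX$ along the normal. We get a direction field on $S$. Its singular set is finite, because $D$ is locally an acausal embedding.

\medskip
\paragraph{\textit{The indices.}} To compute an index we may project along $\partial_t$ instead of the normal. Near a singular point $(x_0,t_0)\in C$, write the surface as the graph of $u$. For $x\neq x_0$ close to $x_0$, the field at $x$ points away from $c(t)$, where $t<t_0$ by acausality. If it pointed straight towards $x_0$, we would have
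\[d(c(t),x_0)=d(c(t),x)+d(x,x_0)=u(x)-t+d(x,x_0)>t_0-t,\]
which is false. So the field is homotopic to the outward radial field, and the index is $1$. Near a point of $\sigma C$, the field points towards $-c(t)$. The same argument with time reversed shows that it is homotopic to the inward radial field. Its index is again $1$.
\end{proof}

\subsection{Examples}

\begin{example}\label{example}
Let $1\leq k\leq n-1$, and let $H_k$ be a torsion-free uniform lattice of $O_0(1,k)\subset O_0(2,n)$. It is negative, with a round $(k-1)$-sphere $L$ as invariant lift. The set $\Omega(L)\cap Ein_{1,n-1}$ is open in $Ein_{1,n-1}$ and non-empty. So it contains two points $a,b$ with $\ip ab>0$. Let $g\in O_0(2,n)$ be a non-trivial boost in the plane spanned by $a$ and $b$.

We apply the combination theorem of S.~Dey, M.~Kapovich and B.~Leeb \cite{DKL} in $O_0(2,n+1)$. It says that residually finite Anosov subgroups with mutually transverse limit sets have subgroups of finite index which generate an Anosov free product. We obtain a $P_1$-Anosov subgroup $\G_k=H_k'*\langle g^m\rangle$ of $O_0(2,n)$, with $\cd\G_k=k$. For distinct $p,q\in L$, the triple $(a,p,q)$ is negative and the triple $(a,b,p)$ is positive. So $\G_k$ is mixed.

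For $k\leq n-2$, the group $\G_k$ is the holonomy group of no CGHM conformally flat spacetime of dimension $n+1$, and $H_k$ is the holonomy group of exactly one. For $k=n-1$, both $\G_k$ and $H_k$ are $n$-flexible, and each is the holonomy group of infinitely many. By Theorem \ref{over}, so is the group generated by $\G_{n-1}$ and any finite subset of $O_0(2,n+1)$. Such a group can be dense in $O_0(2,n+1)$.
\end{example}

\end{document}
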